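\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=14.5cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}

\title{Hilbert Irreducibility along the Ap\'ery Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\in\Q[T,Y]$ be irreducible over $\Q(T)$, and let
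\[
  A_n=\sum_{j=0}^n\binom nj^2\binom{n+j}j^2
\]
be the Ap\'ery numbers. We prove that $f(A_n,Y)$ is irreducible, with the same Galois group as $f$, for a set of $n$ of natural density one. The result extends to a class of three-term recurrences with polynomial coefficients, in which we determine the only obstruction. Using the recent zero-free half-plane for Dedekind zeta functions, we also show that only $O(N^{1-1/500})$ of the first $N$ Ap\'ery numbers are perfect powers.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:}
Primary 12E25; Secondary 11B37, 11N36.

\noindent\textit{Key words and phrases:}
Hilbert irreducibility, Ap\'ery numbers, Lucas congruences, thin sets, perfect powers.

\section{Introduction and outline}

Fix integers $k\ge1$ and $c$ and a polynomial $B\in\Z[X]$, with $cB(-1)\ne0$. Define a sequence by $a_{-1}=0$, $a_0=1$ and
\begin{equation}\label{eq:rec}
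  (n+1)^ka_{n+1}=B(n)a_n-cn^ka_{n-1}\qquad(n\ge0).
\end{equation}
We call $(a_n)_{n\ge0}$ \emph{Ap\'ery-like} if its terms are nonzero integers and, for every sufficiently large prime $p$, it satisfies the Lucas congruences
\begin{equation}\label{eq:lucas}
  a_{mp+j}\equiv a_ma_j\pmod p\qquad(m\ge0,\ 0\le j<p).
\end{equation}
We call it \emph{degenerate} if there is a prime $\ell$ such that $a_n/a_1^n$ is an $\ell$th power in $\Q$ for every $n$. The Ap\'ery numbers $A_n$ correspond to $k=3$, $c=1$ and $B=(2X+1)(17X^2+17X+5)$. For them \eqref{eq:lucas} is due to Gessel \cite{gessel}.

A subset of $\Q$ is \emph{thin} if, apart from finitely many elements, it is covered by finitely many sets $\varphi(C(\Q))$. Here $C/\Q$ is a smooth, projective, geometrically irreducible curve and $\varphi\colon C\to\mathbb P^1$ is a $\Q$-morphism of degree at least two. The rational values of $T$ at which the Galois group of an irreducible $f(T,Y)$ drops form a thin set \cite[\S3.3]{serre-topics}. Thus Hilbert's irreducibility theorem holds along a sequence to the extent that the sequence avoids thin sets.

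For recurrences with constant coefficients this question has a long history. D\`ebes and Zannier \cite{debes-zannier} and Corvaja and Zannier \cite{corvaja-zannier} showed that sequences such as $2^n+n$ and $2^n+3^n$ meet each thin set finitely often. Zannier \cite{zannier} proved Pisot's $d$th root conjecture, and Ferretti and Zannier \cite{ferretti-zannier} treated general equations. These works use the expression of the sequence as a sum of exponentials. For first-order recurrences with polynomial coefficients, Berend and Osgood \cite{berend-osgood} proved that $n!$ is a value of a given nonlinear polynomial only with density zero. Power savings were obtained by Bui, Pratt and Zaharescu \cite{bpz} and, for squares among products of polynomial values, by Cilleruelo, Luca, Quir\'os and Shparlinski \cite{clqs}. In that setting the ratio of two nearby terms is a rational function of $n$.

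The Ap\'ery numbers have neither property. Luca and Shparlinski \cite{luca-shparlinski} obtained density-one results on their prime factors, but to our knowledge it was open even whether the $n$ for which $A_n$ is a square have density zero. Sieving by fixed primes runs into the following difficulty. By \eqref{eq:lucas}, a prime that divides one Ap\'ery number divides almost all of them, and it is not known that infinitely many primes divide none (see \cite{malik-straub}). We settle the density question for all thin sets at once:

\begin{theorem}\label{thm:main}
Let $(a_n)$ be a nondegenerate Ap\'ery-like sequence. For every thin set $\Omega\subset\Q$, the set
\[
  \{n\ge0:a_n\in\Omega\}
\]
has natural density zero.
\end{theorem}

Nondegeneracy is necessary, since in a degenerate sequence $a_n$ is an $\ell$th power whenever $\ell\mid n$.

\begin{corollary}\label{cor:examples}
Let $(a_n)$ be one of the six sporadic sequences of Zagier \cite{zagier}, one of the six of Almkvist and Zudilin \cite{almkvist-zudilin}, the central Delannoy numbers, or the central trinomial coefficients. There is a set $\mathcal N$ of density one with the following property. For every $f\in\Q[T,Y]$ irreducible over $\Q(T)$, and for all but finitely many $n\in\mathcal N$, the polynomial $f(a_n,Y)$ is irreducible and
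\[
  \Gal(f(a_n,Y)/\Q)\cong\Gal(f/\Q(T)).
\]
\end{corollary}

The list includes both of Ap\'ery's sequences, the Franel numbers and the Domb numbers. Cooper's three sporadic sequences are not of the form \eqref{eq:rec} and are not covered.

The set of all perfect powers is not thin, so it needs a separate, quantitative argument.

\begin{theorem}\label{thm:powers}
The number of $n<N$ for which $A_n$ is a perfect power is $O(N^{1-1/500})$.
\end{theorem}

Theorem~\ref{thm:powers} relies on the recent preprint \cite{liu}, quoted as Theorem~\ref{thm:qrh} below. Theorem~\ref{thm:main} and Corollary~\ref{cor:examples} do not. We do not prove that any of the exceptional sets is finite.

Section~\ref{sec:divisibility} shows that a prime larger than $(\log N)^4$ divides few of the first $N$ terms. This lets us sieve with primes that grow with $N$. Section~\ref{sec:cosets} treats the thin sets $s\Q^{\times\ell}$.

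Section~\ref{sec:independence} is the main step. The residue of $a_n$ modulo $p$ is a product over the base-$p$ digits of $n$, and we show that the residues modulo two primes are nearly uncorrelated. This can fail for some multiplicative characters. The recurrence bounds their number by $O(\sqrt p)$, which is just too weak, and Kneser's theorem improves the bound to $o(\sqrt p)$ for most $p$.

Section~\ref{sec:covers} shows that one of these two arguments applies to every relevant cover, and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}. Section~\ref{sec:powers} proves Theorem~\ref{thm:powers}.

Throughout, $(a_n)$ is a fixed nondegenerate Ap\'ery-like sequence, and implied constants may depend on it. Unless a prime is specified explicitly, we reduce only modulo primes that satisfy \eqref{eq:lucas} and do not divide $cB(-1)$. We put $D=\max(k,\deg B)$ and $e(x)=e^{2\pi ix}$, and write $\E$ for an average. Ranges such as $n<N$ start at $0$.

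\section{Divisibility by a Large Prime}\label{sec:divisibility}

The goal of this section is the following estimate:

\begin{proposition}\label{prop:rare}
There are numbers $\varepsilon_p$, tending to $0$ as $p\to\infty$, such that for all $M\ge2$,
\[
  \#\{m<M:p\mid a_m\}\ll M\bigl(\varepsilon_p+p^{-1/3}\log M\bigr).
\]
\end{proposition}

Put $\cZ_p=\{j<p:p\mid a_j\}$. By \eqref{eq:lucas}, $p\mid a_m$ exactly when some base-$p$ digit of $m$ lies in $\cZ_p$. We bound $\cZ_p$ by a standard spacing argument (compare \cite{luca-shparlinski}).

Define $R_h\in\Z[X]$ by $R_0=0$, $R_1=1$ and
\begin{equation}\label{eq:R}
  R_{h+1}(X)=B(X+h)R_h(X)-c(X+h)^{2k}R_{h-1}(X).
\end{equation}
Then $\deg R_h\le Dh$. Suppose that $(u_n)$ satisfies the recurrence \eqref{eq:rec} for $n>j$, in any commutative ring, and that $u_j=0$. Induction on $h\ge1$ gives
\begin{equation}\label{eq:transfer}
  \bigl((j+2)(j+3)\cdots(j+h)\bigr)^ku_{j+h}=R_h(j)\,u_{j+1}.
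\end{equation}

\begin{lemma}\label{lem:zeros}
For $1\le Y<p$ we have $|\cZ_p\cap[0,Y]|\ll Y^{2/3}$.
\end{lemma}

\begin{proof}
No two consecutive integers lie in $\cZ_p$, since running \eqref{eq:rec} backwards would give $p\mid a_0$. So if $j,j+h\in\cZ_p$ with $h\ge1$, then $h\ge2$, and $p\mid R_h(j)$ by \eqref{eq:transfer}. Comparing \eqref{eq:R} with \eqref{eq:rec} gives, for $h\ge2$,
\[
  R_h(-1)=(h-1)!^k\,a_{h-1},\qquad R_h(-2)=B(-1)\,(h-2)!^k\,a_{h-2}.
\]
For $h<p$ these are not both divisible by $p$. Hence $R_h$ is nonzero modulo $p$ and has at most $Dh$ roots. Among the gaps between successive elements of $\cZ_p\cap[0,Y]$, there are therefore $O(H^2)$ of length at most $H$, and at most $Y/H$ longer ones. Take $H=Y^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
Put $\varepsilon_p=(\min\cZ_p)^{-1/3}$, or $\varepsilon_p=0$ if $\cZ_p$ is empty. Since no $a_n$ is zero, $\varepsilon_p\to0$.

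We count the $m<M$ whose digit in position $i$ lies in $\cZ_p$. If $p^{i+1}\le M$, there are at most $2M|\cZ_p|/p\ll Mp^{-1/3}$ of them. If $p^i\le M<p^{i+1}$, the digit is at most $Y=M/p^i$, so there are $O(p^iY^{2/3})=O(MY^{-1/3})$ of them, and none unless $Y\ge\min\cZ_p$. Higher positions contribute nothing, because $0\notin\cZ_p$. Summing over $i$ proves the claim.
\end{proof}

\section{Cosets of Powers Occur with Density Zero}\label{sec:cosets}

Here we prove the following case of Theorem~\ref{thm:main}:

\begin{theorem}\label{thm:cosets}
For every prime $\ell$ and every $s\in\Q^\times$, the set $\{n:a_n\in s\Q^{\times\ell}\}$ has density zero.
\end{theorem}

We have no control over the factor $a_m$ in \eqref{eq:lucas}, but it cancels when two nearby indices are compared. Weinbaum \cite[\S4.4]{weinbaum} uses this device to remove a factorial from a Legendre symbol; see also \cite{clqs}. For $h\ge1$, put
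\[
  S_h=\{n\ge0:a_{n+h}/a_n\in\Q^{\times\ell}\}.
\]
Sorting the elements of the set in Theorem~\ref{thm:cosets} by the distance to the next one, we get for every $H\ge1$
\begin{equation}\label{eq:pairs}
  \#\{n<N:a_n\in s\Q^{\times\ell}\}\le\frac NH+1+\sum_{1\le h\le H}|S_h\cap[0,N)|.
\end{equation}
We will find one index outside $S_h$, and then show that a single such index forces $S_h$ to have density zero.

\subsection{One Index outside \texorpdfstring{$S_h$}{S(h)}}

If $b\in\Q^\times$ is not an $\ell$th power, Chebotarev's theorem shows that the primes modulo which $b$ is not an $\ell$th power have density $1/\ell$.

\begin{lemma}\label{lem:aperiodic}
For every $h\ge1$ there is a $j\ge0$ with $j\notin S_h$.
\end{lemma}

\begin{proof}
Otherwise the class of $a_n$ in $\Q^\times/\Q^{\times\ell}$ depends only on $n$ modulo $h$. By nondegeneracy, some $b=a_{i+1}/(a_1a_i)$ is not an $\ell$th power. Choose a prime $q>h+i$, dividing none of $a_0,\dots,a_{h+i}$, modulo which $b$ is not an $\ell$th power. Take $1\le t\le h$ with $tq\equiv1\pmod h$. In $\F_q^\times/\F_q^{\times\ell}$, periodicity and \eqref{eq:lucas} give
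\[
  a_1=a_{tq}=a_t,\qquad a_{i+1}=a_{tq+i}=a_ta_i.
\]
So $b$ is an $\ell$th power modulo $q$, a contradiction.
\end{proof}

\subsection{Sieving \texorpdfstring{$S_h$}{S(h)}}

\begin{lemma}\label{lem:sieve}
Let $\cP$ be a set of primes $p\le2\sqrt N$. For $p\in\cP$, let $J_p$ be a set of integers $0\le j<p-h$ such that $p\nmid a_ja_{j+h}$ and $a_{j+h}/a_j$ is not an $\ell$th power modulo $p$. Suppose that
\[
  \mu\coloneqq\sum_{p\in\cP}\frac{|J_p|}p>0,
  \qquad
  \#\{m<N/p:p\mid a_m\}\le\frac{\varepsilon N}p\quad(p\in\cP).
\]
Then $|S_h\cap[0,N)|\ll N/\mu+\varepsilon N$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $\nu(n)$ be the number of $p\in\cP$ for which $n\bmod p$ lies in $J_p$. Fourier expansion gives
\[
  \nu(n)-\mu=\sum_{p\in\cP}\sum_{b=1}^{p-1}\beta_{p,b}\,e(bn/p),
  \qquad \sum_{b}|\beta_{p,b}|^2\le\frac{|J_p|}p.
\]
The dual form of the large sieve inequality \cite[Ch.~7]{iwaniec-kowalski} yields $\sum_{n<N}(\nu(n)-\mu)^2\ll N\mu$. Thus $\nu(n)<\mu/2$ for only $O(N/\mu)$ integers $n<N$.

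If $n=mp+j\in S_h$ with $j\in J_p$, then $p\mid a_m$. Indeed, otherwise $a_{n+h}/a_n\equiv a_{j+h}/a_j\pmod p$ by \eqref{eq:lucas}. Hence
\[
  \sum_{n\in S_h,\ n<N}\nu(n)\le\sum_{p\in\cP}|J_p|\frac{\varepsilon N}p=\varepsilon N\mu,
\]
and at most $2\varepsilon N$ of these $n$ have $\nu(n)\ge\mu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
Fix $h$, and take $j\notin S_h$ from Lemma~\ref{lem:aperiodic}. For large $N$, apply Lemma~\ref{lem:sieve} with $J_p=\{j\}$, where $\cP$ consists of the primes in $[(\log N)^4,\sqrt N]$ modulo which $a_{j+h}/a_j$ is not an $\ell$th power. Chebotarev's theorem gives $\mu\to\infty$, and Proposition~\ref{prop:rare} allows $\varepsilon\to0$. So each $S_h$ has density zero. By \eqref{eq:pairs}, the set in the theorem has upper density at most $1/H$ for every $H$.
\end{proof}

\section{Independence of Two Primes}\label{sec:independence}

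The remaining thin sets will be handled by the following statement:

\begin{theorem}\label{thm:test}
Let $\kappa,K>0$, and let $\cP$ be a set of primes of positive natural density. For each $p\in\cP$, let $F_p\colon\F_p^\times\to[-1,1]$ satisfy
\begin{equation}\label{eq:flat}
  \Bigl|\sum_{x\in\F_p^\times}F_p(x)\chi(x)\Bigr|\le K\sqrt p
\end{equation}
for every character $\chi$ of $\F_p^\times$, including the trivial one. Then the set
\[
  \{n:F_p(a_n)\ge\kappa\text{ for all }p\in\cP\text{ with }p\nmid a_n\}
\]
has density zero.
\end{theorem}

It is convenient to discard the digits in $\cZ_p$. If $n=\sum_in_ip^i$ is the base-$p$ expansion of $n$, put
\[
  \tilde a_p(n)=\prod_{i:\ n_i\notin\cZ_p}a_{n_i}\in\F_p^\times.
\]
Then $\tilde a_p(n)=\prod_i\tilde a_p(n_i)$, and $\tilde a_p(n)\equiv a_n$ whenever $p\nmid a_n$.

\begin{definition}
For a character $\chi$ of $\F_p^\times$, put
\[
  \|\chi\|=\min_{\alpha,\beta\in\R}\Bigl(\E_{j<p}\bigl|\chi(\tilde a_p(j))-e(\alpha j+\beta)\bigr|^2\Bigr)^{1/2},
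  \qquad
  \cB_p(\rho)=\{\chi:\|\chi\|\le\rho\}.
\]
\end{definition}

The triangle inequality gives $\|\chi\chi'\|\le\|\chi\|+\|\chi'\|$, and expanding the square gives
\begin{equation}\label{eq:gap}
  \max_\alpha\Bigl|\E_{j<p}\chi(\tilde a_p(j))e(\alpha j)\Bigr|=1-\tfrac12\|\chi\|^2.
\end{equation}

\subsection{Few Characters Are Close to a Linear Phase}

Put $K_0=\sqrt{12D}$.

\begin{lemma}\label{lem:ball}
For all large $p$ we have $|\cB_p(1/14)|\le K_0\sqrt p$.
\end{lemma}

\begin{proof}
Consider the integers $1\le j\le p-2$ with $p\nmid a_{j-1}a_ja_{j+1}$, and write $x_j=a_j/a_{j-1}\in\F_p^\times$. By \eqref{eq:rec}, if $(x_j,x_{j+1})=(x,y)$, then $j$ is a root of
\[
  y(X+1)^k+cx^{-1}X^k-B(X)\in\F_p[X].
\]
Evaluation at $0$ and $-1$ shows that this polynomial is zero for at most one pair $(x_*,y_*)$. If such a pair exists, then $x_*\ne y_*$ for large $p$. Otherwise $x_*^j$ would satisfy \eqref{eq:rec}, giving $a_j\equiv a_1^j$ for all $j<p$, whereas nondegeneracy provides a fixed $i$ with $a_i\ne a_1^i$. So $(x_*,y_*)$ cannot occur at two consecutive indices.

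Together with Lemma~\ref{lem:zeros}, this gives a set $I$ of at least $p/3$ indices on which $j\mapsto(x_j,x_{j+1})$ is defined and at most $D$-to-one. By orthogonality,
\begin{equation}\label{eq:parseval}
  \sum_{\chi,\chi'}\Bigl|\E_{j\in I}\chi(x_j)\chi'(x_{j+1})\Bigr|^2\le\frac{(p-1)^2D}{|I|}\le3Dp.
\end{equation}
Let $\chi\in\cB_p(1/14)$, with minimizing frequency $\alpha$. By Cauchy--Schwarz, both $\E_{j\in I}|\chi(x_j)-e(\alpha)|$ and $\E_{j\in I}|\chi(x_{j+1})-e(\alpha)|$ are at most $2\sqrt3/14<1/4$. Each pair $\chi,\chi'\in\cB_p(1/14)$ therefore contributes at least $1/4$ to \eqref{eq:parseval}, and the lemma follows.
\end{proof}

The Fourier coefficients in \eqref{eq:flat} are of size $p^{-1/2}$, so we need to gain a further large factor.

\begin{lemma}\label{lem:kneser}
Let $t\ge1$ be an integer. If $p$ is large and $p-1$ has no divisor in $[K_0\sqrt p/t,K_0\sqrt p]$, then
\[
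  \Bigl|\cB_p\Bigl(\frac1{14t}\Bigr)\Bigr|\le\frac{2K_0\sqrt p}t.
\]
\end{lemma}

\begin{proof}
Write $\cB$ for this set, $\cB^t$ for its $t$-fold product set, and $\Gamma$ for the stabilizer of $\cB^t$ in the character group. Kneser's theorem \cite[Ch.~4]{nathanson} states that
\[
  |\cB^t|\ge t|\cB\Gamma|-(t-1)|\Gamma|\ge t(|\cB|-|\Gamma|).
\]
Since $\cB^t\subset\cB_p(1/14)$, Lemma~\ref{lem:ball} gives $|\Gamma|\le|\cB^t|\le K_0\sqrt p$. As $|\Gamma|$ divides $p-1$, the hypothesis forces $|\Gamma|<K_0\sqrt p/t$. Hence $|\cB|\le|\Gamma|+|\cB^t|/t\le2K_0\sqrt p/t$.
\end{proof}

Almost all primes satisfy the hypothesis. The next result follows from Ford \cite[Theorems~1 and~6]{ford}. Erd\H os and Murty \cite{erdos-murty} used an estimate of this kind to pass the same square-root threshold for multiplicative orders.

\begin{theorem}\label{thm:ford}
For fixed $M>1$, the number of primes $p\le x$ such that $p-1$ has a divisor in $[\sqrt x/M,M\sqrt x]$ is $o(x/\log x)$.
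\end{theorem}

\subsection{Digital Products in Two Bases}

The next lemma follows the method of B\'esineau \cite{besineau} and Kim \cite{kim}. We include a proof because our bases grow with $N$.

\begin{lemma}\label{lem:bases}
Let $P\ge2$, and let $p\ne q$ be primes in $[P,2P]$. Let $f(n)=\prod_iu(n_i)$ be a product over the base-$p$ digits of $n$, where $|u|=1$ and $u(0)=1$. Let $g$ be a function of the same kind in base $q$. Suppose that $0<\eta\le1/2$ and
\[
  \Bigl|\E_{j<p}u(j)e(\alpha j)\Bigr|\le1-\eta\qquad(\alpha\in\R).
\]
If $s\ge1$ is an integer and $N\ge(2P)^{13s}$, then, with an absolute implied constant,
\[
  \E_{n<N}f(n)g(n)\ll(1-\eta)^{s/2}.
\]
\end{lemma}

\begin{proof}
Put $H=p^{2s}$, $U=p^{4s}$ and $V=q^{8s}$. Then $U,V\ge H^2$ and $UV/N\le P^{-s}$. Let $f_U(n)=f(n\bmod U)$ and
\[
  \gamma_f(h)=\E_{n<U}f_U(n+h)\overline{f_U(n)},
\]
and define $g_V,\gamma_g$ in the same way. Averaging over shifts $h<H$ and applying Cauchy--Schwarz, we get
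\[
  \Bigl|\E_{n<N}f(n)g(n)\Bigr|^2\ll\frac HN+\E_{h,h'<H}\Bigl|\E_{n<N}(fg)(n+h)\overline{(fg)(n+h')}\Bigr|.
\]
If $(n\bmod U)<U-H$, the higher digits cancel in $f(n+h)\overline{f(n+h')}$, so $f$ may be replaced by $f_U$. The same applies to $g$ and $V$, and the excluded $n$ have proportion $O(1/H)$. By the Chinese remainder theorem, the inner average is $\gamma_f(h-h')\gamma_g(h-h')+O(P^{-s})$. As $|\gamma_g|\le1$,
\begin{equation}\label{eq:vdc}
  \Bigl|\E_{n<N}f(n)g(n)\Bigr|^2\ll P^{-s}+\Bigl(\E_{h,h'<H}|\gamma_f(h-h')|^2\Bigr)^{1/2}.
\end{equation}
By Parseval's identity, $\gamma_f(h)=\sum_{b<U}w_b\,e(bh/U)$ with $w_b\ge0$ and $\sum_bw_b=1$. Using this for the conjugated factor gives
\[
  \E_{h,h'<H}|\gamma_f(h-h')|^2=\sum_{b<U}w_b\E_{n<U}\Bigl|\E_{h<H}f_U(n+h)e(-bh/U)\Bigr|^2.
\]
Split $[n,n+H)$ into blocks $[mp^s,(m+1)p^s)$ and at most $2p^s$ further points. On each block, the average factors over the $s$ lowest digits and has modulus at most $(1-\eta)^s$. So the innermost average has modulus at most $(1-\eta)^s+2p^{-s}$. Substituting in \eqref{eq:vdc} and using $P^{-1}\le1-\eta$ finishes the proof.
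\end{proof}

\subsection{A Second Moment}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Fix integers $r,t\ge2$, let $N\to\infty$, and put
\[
  P=\exp\bigl((\log N)^{1/3}\bigr),\qquad
  s=\Bigl\lfloor\frac{\log N}{13\log 2P}\Bigr\rfloor,\qquad
  \eta=\frac1{2(14t)^2}.
\]
Since $s\gg(\log P)^2$, we have $P(1-\eta)^{s/2}\to0$. By Theorem~\ref{thm:ford}, there is a set $\mathcal Q$ of $r$ primes in $\cP\cap[P,2P]$ that satisfy the hypothesis of Lemma~\ref{lem:kneser}. For $p\in\mathcal Q$, \eqref{eq:flat} gives
\[
  G_p(n)\coloneqq F_p(\tilde a_p(n))=\sum_\chi c_p(\chi)\chi(\tilde a_p(n)),
  \qquad |c_p(\chi)|\le\frac{2K}{\sqrt p}.
\]
Let $p\ne q$ lie in $\mathcal Q$. By Lemma~\ref{lem:kneser}, the characters in $\cB_p(1/(14t))$ contribute at most $4KK_0/t$ to $|G_p(n)|$, for every $n$. For each other $\chi$, and each character $\chi'$ modulo $q$, equation \eqref{eq:gap} and Lemma~\ref{lem:bases} give
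\[
  \E_{n<N}\chi(\tilde a_p(n))\chi'(\tilde a_q(n))\ll(1-\eta)^{s/2}.
\]
Also $\sum_{\chi,\chi'}|c_p(\chi)c_q(\chi')|\ll K^2P$ and $|G_q|\le1$. Therefore
\[
  \Bigl|\E_{n<N}G_p(n)G_q(n)\Bigr|\le\frac{4KK_0}t+o(1),
\]
and so
\[
  \E_{n<N}\Bigl(\frac1r\sum_{p\in\mathcal Q}G_p(n)\Bigr)^2\le\frac1r+\frac{4KK_0}t+o(1).
\]
By Proposition~\ref{prop:rare}, only $o(N)$ terms $a_n$ with $n<N$ are divisible by a prime of $\mathcal Q$. For every other $n<N$ in the set of the theorem, $G_p(n)\ge\kappa$ for all $p\in\mathcal Q$. That set thus has upper density at most $\kappa^{-2}(1/r+4KK_0/t)$. Now let $r,t\to\infty$.
\end{proof}

\section{From Covers to Test Functions}\label{sec:covers}

To finish the proof of Theorem~\ref{thm:main}, we need the following alternative:

\begin{proposition}\label{prop:covers}
Let $\varphi\colon C\to\mathbb P^1$ be a cover of degree $d\ge2$ as in the definition of a thin set. Suppose that $\Q(C)/\Q(\varphi)$ has no proper intermediate field and that $\Omega=\varphi(C(\Q))\cap\Z$ is infinite. Then one of the following holds.
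\begin{enumerate}
\item There is an $s\in\Q^\times$ with $\Omega\setminus\{0\}\subset s\Q^{\times d}$.
\item There are $\kappa,K,\cP$ and $F_p$ as in Theorem~\ref{thm:test} such that $F_p(x)\ge\kappa$ whenever $x\in\Omega$, $p\in\cP$ and $p\nmid x$.
\end{enumerate}
\end{proposition}

Write $T=\varphi$. Let $L$ be the Galois closure of $\Q(C)/\Q(T)$, and let $E$ be its field of constants. The group $\Gal(L/\Q(T))$ acts faithfully and primitively on $d$ points, and $G=\Gal(L/E(T))$ is the geometric monodromy group. Put
\[
  L_\infty=\overline\Q(T^{1/m}:m\ge1),\qquad G_0=\Gal(L/L\cap L_\infty).
\]
Then $G/G_0$ is cyclic. Since $L_\infty$ is Galois over $\Q(T)$, the subgroup $G_0$ is normal in $\Gal(L/\Q(T))$. By primitivity, it is either trivial or transitive.

\subsection{Derangements in Every Coset}

Recall that a derangement is a permutation with no fixed point.

\begin{lemma}\label{lem:derangement}
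If $G_0$ is transitive, then every coset of $G_0$ in $G$ contains a derangement.
\end{lemma}

\begin{proof}
Since $\Omega$ is infinite, Siegel's theorem on integral points shows that $C$ has genus zero and that $\varphi$ has at most two poles. Suppose there were two poles of different orders. Both would be rational, so $\varphi$ would be a Laurent polynomial over $\Q$ in a coordinate $y$, with poles at $0$ and $\infty$. The rational root theorem would then bound the numerator and denominator of every $y\in\Q^\times$ with $\varphi(y)\in\Z$, making $\Omega$ finite. So all poles have the same order.

Let $\sigma\in G$ generate an inertia group above $\infty$. Its cycles all have the same length, so each nontrivial power of $\sigma$ is a derangement. The extensions $\overline\Q(T^{1/m})$ are totally ramified at $\infty$, so $\sigma$ generates $G/G_0$. This deals with the nontrivial cosets. The transitive group $G_0$ itself contains a derangement by Jordan's theorem.
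\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:covers}]
If $G_0$ is trivial, then $\overline\Q(C)=\overline\Q(T^{1/d})$. So $C$ has genus zero, and $\varphi$ has a single zero and a single pole, both rational. Hence $\varphi=sy^d$ for a coordinate $y$ over $\Q$, and (1) holds.

Suppose that $G_0$ is transitive. Let $\delta$ be the indicator function of the derangements in $G$, and put
\[
  \psi(g)=\E_{g'\in gG_0}\delta(g')-\delta(g).
\]
This is a class function with values in $[-1,1]$. By Lemma~\ref{lem:derangement}, $\psi(g)\ge\kappa\coloneqq1/|G|$ whenever $g$ has a fixed point. Since $\psi$ sums to zero on every coset of $G_0$, it is a linear combination of characters of irreducible representations $\pi$ of $G$ that are nontrivial on $G_0$. If such a $\pi$ has dimension one, it is ramified at some point other than $0$ and $\infty$. Indeed, every finite extension of $\overline\Q(T)$ unramified outside these two points lies in $L_\infty$.

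Let $\cP$ be the set of sufficiently large primes that split completely in $E$. Reducing $L/E(T)$ at a prime above $p\in\cP$ gives a tame, geometrically connected $G$-cover of $\mathbb P^1$ over $\F_p$. It has the same inertia groups, and the branch points, $0$ and $\infty$ do not collide. For $x\in\F_p^\times$, put $F_p(x)=1$ if $x$ is a branch point, and $F_p(x)=\psi(\operatorname{Frob}_x)$ otherwise. If $x\in\Omega$ and $p\nmid x$, the fibre of $\varphi$ over $x\bmod p$ has an $\F_p$-point, so $F_p(x)\ge\kappa$.

It remains to check \eqref{eq:flat}. View $\chi$ as a character of the Galois group of the cover $y^{p-1}=T$, which is tame and unramified outside $0$ and $\infty$. For each $\pi$ above, $\pi\otimes\chi$ is then tame, geometrically irreducible and geometrically nontrivial. By Weil's Riemann hypothesis for curves, the sum of its Frobenius traces over the non-branch points of $\F_p^\times$ is $O(\sqrt p)$. The constant depends only on $\dim\pi$ and the number of branch points (see \cite[Ch.~11]{iwaniec-kowalski}). The branch points themselves contribute $O(1)$, so (2) holds.
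\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:cosets} shows in particular that each single value is taken with density zero. So it suffices to treat $\Omega=\varphi(C(\Q))\cap\Z$, and we may assume that this set is infinite. Replacing $\Q(C)$ by a minimal subfield properly containing $\Q(\varphi)$ only enlarges $\Omega$, so Proposition~\ref{prop:covers} applies. In case (1), use Theorem~\ref{thm:cosets} with a prime $\ell\mid d$. In case (2), use Theorem~\ref{thm:test}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The fourteen sequences satisfy \eqref{eq:rec} with the parameters in the table below, where
\[
  B=\beta(2X+1),\qquad B=\alpha X^2+\alpha X+\beta,\qquad B=(2X+1)(\alpha X^2+\alpha X+\beta)
\]
for $k=1,2,3$, respectively. In every case $cB(-1)=\pm c\beta\ne0$.
\[
\begin{array}{c|c|l|c|c}
k&(\alpha,\beta,c)&a_0,a_1,\dots&p_0&a_i/a_1^i\\\hline
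1&(\,\cdot\,,3,1)&1,3,13&2&13/9\\
1&(\,\cdot\,,1,-3)&1,1,3&2&3\\\hline
2&(7,2,-8)&1,2,10&3&5/2\\
2&(9,3,27)&1,3,9,21&2&7/9\\
2&(10,3,9)&1,3,15&2&5/3\\
2&(11,3,-1)&1,3,19&2&19/9\\
2&(12,4,32)&1,4,20&3&5/4\\
2&(17,6,72)&1,6,42,312,2394&5&7/6\\\hline
3&(7,3,81)&1,3,9,3,-279&2&-31/9\\
3&(11,5,125)&1,5,35&2&7/5\\
3&(10,4,64)&1,4,28&3&7/4\\
3&(12,4,16)&1,4,40&3&5/2\\
3&(9,3,-27)&1,3,27&2&3\\
3&(17,5,1)&1,5,73&2&73/25
\end{array}
\]
All of them are integral and satisfy \eqref{eq:lucas} for every prime. For $k=2,3$, see Malik and Straub \cite{malik-straub}. For $k=1$, the term $a_n$ is the constant term of $\Phi(x)^n$, with $\Phi=x+3+2/x$ or $\Phi=x+1+1/x$, and one uses $\Phi(x)^{mp+j}\equiv\Phi(x^p)^m\Phi(x)^j\pmod p$.

The prime $p_0$ divides none of the first $p_0$ terms. By \eqref{eq:lucas} it divides no term, so no term is zero. The last column gives a ratio $a_i/a_1^i$ in which some prime has exponent one, so each sequence is nondegenerate.

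By Theorem~\ref{thm:main}, the set of exceptional $n$ for a given $f$ has density zero. Enumerate these countably many sets as $\mathcal E_1,\mathcal E_2,\dots$. Choose $N_1<N_2<\cdots$ so that $\mathcal E_1\cup\dots\cup\mathcal E_i$ has at most $N/i$ elements below $N$ whenever $N\ge N_i$. The complement $\mathcal N$ of $\bigcup_i(\mathcal E_i\cap[N_i,\infty))$ has the required properties.
\end{proof}

\section{Perfect Powers of Arbitrary Exponent}\label{sec:powers}

This section proves Theorem~\ref{thm:powers}. From now on $a_n=A_n$, so $1\le a_n\le34^n$, and \eqref{eq:lucas} holds for every prime. Let $N$ be large, and put
\[
  L=N^{1/400},\qquad H=L^2,\qquad Q=L^{10}.
\]
It suffices to consider prime exponents $\ell$. We treat $\ell>L$ by a $5$-adic argument, and $\ell\le L$ by making Section~\ref{sec:cosets} quantitative.

\subsection{The Case \texorpdfstring{$\ell>L$}{of Large Exponents}}

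\begin{lemma}\label{lem:large}
The number of $n<N$ such that $A_n$ is an $\ell$th power for some $\ell>L$ is $O(N\log N/L)$.
\end{lemma}

\begin{proof}
Since $A_1=5$, a term $A_n$ is prime to $5$ only if $n$ has no digit $1$ in base $5$. There are $O(N^{0.87})$ such $n<N$. Every other $n$ that we are counting has $v_5(A_n)>L$.

Let $(b_n)$ be Ap\'ery's second solution of the recurrence, with $b_0=0$ and $b_1=6$. It satisfies \cite{poorten}
\[
  2\operatorname{lcm}(1,\dots,n)^3b_n\in\Z,\qquad A_nb_{n+1}-A_{n+1}b_n=\frac6{(n+1)^3}.
\]
In particular $b_n/A_n$ is strictly increasing. Suppose that $n<n+h<N$ and that both $v_5(A_n)$ and $v_5(A_{n+h})$ exceed $L$. Then $w=A_nb_{n+h}-A_{n+h}b_n$ is nonzero and $v_5(w)\ge L-3\log_5N$. On the other hand, \eqref{eq:transfer} gives
\[
  \bigl((n+1)\cdots(n+h)\bigr)^3w=6R_h(n),
\]
and \eqref{eq:R} gives $|R_h(n)|\le(118N^3)^h$. So $v_5(w)\ll h\log N$, whence $h\gg L/\log N$. This spacing proves the lemma.
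\end{proof}

\subsection{The Case \texorpdfstring{$\ell\le L$}{of Small Exponents}}

\begin{lemma}\label{lem:small}
Uniformly for primes $\ell\le L$, the number of $n<N$ such that $A_n$ is an $\ell$th power is $O(N/L^2)$.
\end{lemma}

We need nonresidues for numbers of height as large as $\exp(Q^2)$. They come from the following result, which is contained in the main theorem of Liu \cite{liu}. It builds on work of OpenAI \cite{openai} and of Cureton and Thorner \cite{cureton-thorner}.

\begin{theorem}\label{thm:qrh}
The Dedekind zeta function of a number field has no zero with $\Re s>7/8$.
\end{theorem}

\begin{corollary}\label{cor:chebotarev}
Let $b\in\Q^\times$ not be an $\ell$th power, and let its numerator and denominator be at most $e^Y$ in absolute value, where $Y\ge1$. Suppose that $x$ exceeds an absolute constant and that $\ell Y\le x^{1/9}$. Then there are $\gg x/(\ell\log x)$ primes $p\in[x,2x]$ modulo which $b$ is a unit and not an $\ell$th power.
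\end{corollary}

\begin{proof}
Fix a smooth function $W\ge0$ supported in $[1,2]$ with integral $1$. Let $E$ be $\Q(\zeta_\ell)$ or $\Q(\zeta_\ell,b^{1/\ell})$, of degree $d=\ell-1$ or $d=\ell(\ell-1)$. Both fields are Galois, and they are ramified only at $\ell$ and at the primes occurring in $b$. Hence $\log|\operatorname{Disc}E|\ll d(Y+\log\ell)$ by \cite[Proposition~6]{serre-chebotarev}. The explicit formula \cite[Ch.~5]{iwaniec-kowalski} and Theorem~\ref{thm:qrh} give
\[
  \sum_{\mathfrak a}\Lambda(\mathfrak a)W(\mathrm N\mathfrak a/x)=x+O\bigl(x^{7/8}d(Y+\log\ell)\bigr).
\]
Ramified primes and ideals of nonprime norm are absorbed by the error term. Therefore
\[
  \sum_{p\text{ totally split in }E}W(p/x)\log p=\frac xd+O\bigl(x^{7/8}(Y+\log\ell)\bigr).
\]
Subtracting the two formulas leaves the main term $x/\ell$. It dominates both the error and the $O(Y)$ contribution of the primes occurring in $b$.
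\end{proof}

Next we strengthen Lemma~\ref{lem:aperiodic}.

\begin{lemma}\label{lem:many}
If $\ell\le L$ and $1\le h\le H$, then at least $Q/4$ integers $j\le4Q^2$ lie outside $S_h$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:chebotarev}, there is a prime $q\in[Q,2Q]$ modulo which $A_2/A_1^2=73/25$ is not an $\ell$th power. Take $1\le t\le h$ with $tq\equiv1\pmod h$. By Lemma~\ref{lem:zeros}, at least $q/2$ integers $m<q-h$ satisfy $q\nmid A_mA_{m+t}$.

Fix such an $m$. For $i=0,1$, pass from $mq+1+i$ to $(m+t)q+i$ in steps of size $h$. If every step started in $S_h$, then in $\F_q^\times/\F_q^{\times\ell}$ we would have
\[
  A_mA_1=A_{m+t},\qquad A_mA_2=A_{m+t}A_1,
\]
contrary to the choice of $q$. So there is a $j\notin S_h$ with
\[
  mq<j\le(m+h)q\le4Q^2,\qquad j\equiv mq+1\text{ or }mq+2\pmod h.
\]
For a given $j$, these conditions confine $m$ to $h$ consecutive integers and to two classes modulo $h$. Thus each $j$ arises from at most two values of $m$.
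\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $1\le h\le H$, and let $j$ be one of the indices from Lemma~\ref{lem:many}. Apply Corollary~\ref{cor:chebotarev} to $b=A_{j+h}/A_j$, with $Y=20Q^2$ and $x=\sqrt N$. This is allowed because $\ell Y\le20N^{21/400}\le N^{1/18}$. After discarding the $O(Q^2)$ prime factors of $A_jA_{j+h}$, we still have $\gg\sqrt N/(L\log N)$ primes $p\in[\sqrt N,2\sqrt N]$. For each of them, place $j$ in $J_p$.

In Lemma~\ref{lem:sieve} we then have $\mu\gg Q/(L\log N)$. Since $N/p\le p$, Lemma~\ref{lem:zeros} allows $\varepsilon\ll N^{-1/6}$. Hence $|S_h\cap[0,N)|\ll NL^{-9}\log N$. By \eqref{eq:pairs}, the required count is
\[
  \ll\frac NH+\frac{HN\log N}{L^9}\ll\frac N{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Sum Lemma~\ref{lem:small} over $\ell\le L$ and add Lemma~\ref{lem:large}. The total is $O(N^{1-1/400}\log N)$, which is $O(N^{1-1/500})$.
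\end{proof}

\end{document}
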